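\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}_2^+(\R)}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Saddle connections determine a generic translation surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G15, 30F30, 37D40, 58J53}
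\keywords{Translation surfaces, saddle connections, holonomy vectors, length spectrum}

\begin{abstract}
By a theorem of Wolpert, a generic hyperbolic surface is determined by its unmarked length spectrum. We solve the corresponding problem for translation surfaces and their saddle connections. A surface with dense $\GL$-orbit is determined up to sign, among all translation surfaces, by the multiset of holonomy vectors of its saddle connections. Among surfaces of bounded genus, the same holds outside a finite union of proper orbit closures. A surface with algebraically independent periods is determined up to isometry by the multiset of lengths alone. In each case, a surface whose spectrum is a multiple of the given one is a covering surface.
\end{abstract}

\maketitle

\section{Introduction}

Two closed hyperbolic surfaces can have the same length spectrum without being isometric (\cite{vigneras}, \cite{sunada}). Wolpert \cite{wolpert} proved that this is exceptional: outside a proper analytic subvariety of Teichm\"uller space, the length spectrum determines the surface.

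In this paper we consider translation surfaces $X=(M,\omega)$, where $M$ is a compact Riemann surface of genus at least two and $\omega\neq0$ is a holomorphic one-form. A \emph{saddle connection} is an oriented geodesic segment for the flat metric $|\omega|$ that begins and ends at zeros of $\omega$ and has no zero in its interior. Its \emph{holonomy} is the integral of $\omega$ along it. We write
\begin{align*}
\mu_X(z)&=\#\{\text{saddle connections of $X$ with holonomy $z$}\},\\
\lambda_X(r)&=\#\{\text{saddle connections of $X$ of length $r$}\}.
\end{align*}
These two spectra have been studied intensively since the counting theorems of Masur \cite{masur}, Veech \cite{veech} and Eskin--Masur \cite{eskinmasur}. We address the inverse problem: do they determine $X$?

There are two evident obstructions. First, $-X=(M,-\omega)$ has the same holonomy spectrum as $X$. Second, call $Y$ an \emph{admissible cover} of $X$ if there is a holomorphic map $f\colon Y\to X$ with $f^*\omega_X=\omega_Y$ that is branched only over zeros of $\omega_X$. Then every saddle connection of $X$ has $\deg f$ lifts, so $\mu_Y=(\deg f)\,\mu_X$.

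The known rigidity theorems for flat surfaces use more than a list of numbers. Duchin--Leininger--Rafi \cite{DLR} and Bankovic--Leininger \cite{BL} recover a flat metric from lengths \emph{marked} by homotopy classes. Disarlo--Randecker--Tang \cite{DRT} and Pan \cite{pan} recover a surface, up to affine equivalence, from the knowledge of which saddle connections are disjoint. To our knowledge the unmarked problem has not been solved before, even for generic surfaces in one stratum. Our main result says that generically the two obstructions above are the only ones.

\begin{theoremA}\label{thmA}
Let $\cH$ be a connected component of a stratum of translation surfaces, and let $\gamma\geq2$. There is a finite union $\cE$ of proper affine invariant submanifolds of $\cH$ with the following property. If $X\in\cH\setminus\cE$, if $Y$ is a translation surface of genus at most $\gamma$, and if
\[
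\mu_Y=d\,\mu_X
\]
for a positive integer $d$, then $Y$ is an admissible cover of degree $d$ of $X$ or of $-X$. In particular, $\mu_Y=\mu_X$ implies $Y\cong\pm X$.

If the $\GL$-orbit of $X$ is dense in $\cH$, the conclusion holds for $Y$ of any genus.
\end{theoremA}

The set $\cE$ is closed, has measure zero, and is algebraic by a theorem of Filip \cite{filip}. It cannot always be taken empty (Remark~\ref{rem:example}). Under a stronger genericity assumption the directions of the saddle connections can be discarded, and we obtain the analogue of Wolpert's theorem.

\begin{theoremA}\label{thmB}
Let $X$ be a translation surface such that the real and imaginary parts of its periods over a basis of relative homology are algebraically independent over $\Q$. Let $Y$ be any translation surface with
\[
\lambda_Y=d\,\lambda_X
\]
for a positive integer $d$. Then $Y$ is an admissible cover of degree $d$ of $RX$ for some $R\in\mathrm{O}(2)$. In particular, almost every translation surface is determined up to isometry by the lengths of its saddle connections.
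\end{theoremA}

The proof of Theorem~\ref{thmA} has three steps. If the exceptional surfaces were dense, they would accumulate at a generic surface consisting of one horizontal cylinder. We first show that near such a surface the partners $Y$ vary linearly with $X$. Next, a perturbation shows that every horizontal saddle connection of a partner corresponds to a single horizontal saddle connection of $X$. Finally, the saddle connections that cross a cylinder give the difference set of its two boundaries, and we recover the boundaries by maximising linear functionals on this set. This is a uniqueness statement of the kind studied in the theory of homometric sets \cite{RS}. Theorem~\ref{thmB} is reduced to Theorem~\ref{thmA} by means of Heron's formula.

Linear families of pairs of surfaces are closely related to the quasidiagonals of Apisa and Wright \cite{AW}, which Zhang \cite{zhang} classified when both factors are strata or hyperelliptic loci. Here nothing is assumed about the second surface, and we use no classification of invariant sets in products of strata.

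Section~\ref{sec:prelim} contains notation and the results that we quote. The combinatorial statement is proved in Section~\ref{sec:stairs}, and the linear families are constructed in Section~\ref{sec:families}. Section~\ref{sec:covers} treats surfaces with one cylinder. In Section~\ref{sec:final} we pass from lengths to holonomies and deduce both theorems.

Some questions remain. We do not know whether $\cE$ can be chosen independently of $\gamma$, nor whether multiplicities can be ignored in Theorem~\ref{thmA}. We also do not describe the exceptional pairs. For instance, must two Veech surfaces with the same holonomy spectrum have a common cover, up to sign?

\section{Preliminaries}\label{sec:prelim}

All translation surfaces are connected, have genus at least two, and carry no marked points; see \cite{wrightsurvey} for background. We write $\Sigma_X$ for the set of zeros of $X$, put $H_X=H_1(X,\Sigma_X;\Z)$, and let $\eta_X\colon H_X\to\C$ be the holonomy homomorphism. The \emph{class} of a saddle connection is its image in $H_X$. The length of a shortest saddle connection is denoted by $\sys(X)$. Horizontal saddle connections are oriented from left to right.

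\begin{lemma}\label{lem:primitive}
The class of a saddle connection is a primitive element of $H_X$.
\end{lemma}

\begin{proof}
It suffices to find a closed curve in $X\setminus\Sigma_X$ that crosses the saddle connection once. If the endpoints are distinct, take a small loop around one of them. Otherwise the saddle connection is a simple closed curve with non-zero holonomy, so it does not separate $X$.
\end{proof}

\subsection{Period coordinates}
Triangulate $X$ by saddle connections. For $\eta\in\mathrm{Hom}(H_X,\C)$ close to $\eta_X$, deforming the triangles gives a surface $X(\eta)$ with relative homology $H_X$ and holonomy $\eta$. The map $\eta\mapsto X(\eta)$ to the stratum of $X$ is continuous and open, and its germ does not depend on the triangulation.

\begin{lemma}\label{lem:limits}
Let $\eta_k\to\eta_X$ and $X_k=X(\eta_k)$.
\begin{enumerate}
\item Every saddle connection of $X$ continues, for large $k$, to a saddle connection of $X_k$ in the same class. Distinct saddle connections have distinct continuations.
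\item Let $s_k$ be saddle connections of $X_k$ of bounded length. After passing to a subsequence, they have a common class $v=v_1+\dots+v_r$, where the $v_j$ are classes of saddle connections of $X$ that all have the same direction. Moreover, either $r=1$ and the $s_k$ are the continuations of one saddle connection of $X$, or $r>1$ and $\eta_k(v_1)$ is not parallel to $\eta_k(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear for edges of the triangulation. Any other saddle connection crosses a strip of triangles, which we lay out in the plane. A strip carries a saddle connection exactly when the segment from its first to its last vertex crosses each inner edge transversally at an interior point. This is an open condition on $\eta$, which gives (1).

In (2) the number of triangles crossed by $s_k$ is bounded, since the triangles have bounded geometry and a straight segment subtends an angle less than $\pi$ at a nearby vertex. So we may assume that the strip is fixed. The $s_k$ converge to a straight path in the corresponding strip of $X$, and the vertices on this path cut it into $r$ saddle connections. If $r=1$, the strip carries a saddle connection of $X$. If $r>1$, the first intermediate vertex is an endpoint of an edge crossed by $s_k$. In the strip of $X_k$ its position $\eta_k(v_1)$ is therefore not on the line spanned by $\eta_k(v)$.
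\end{proof}

\subsection{The linear action}
The group $\GL$ acts on every stratum, and $\mu_{AX}(Az)=\mu_X(z)$. An \emph{affine invariant submanifold} is an orbit closure; the name is explained by the first of the following results.

\begin{enumerate}
\item[(D1)] Every orbit closure is an immersed submanifold whose local branches are defined by real linear equations in period coordinates. There are countably many orbit closures, and every closed invariant set is a finite union of them (\cite{EM}, \cite[Thms.\ 2.1 and 2.2, Prop.\ 2.16]{EMM}).
\item[(D2)] These equations can be chosen with algebraic coefficients (\cite[Thm.\ 1.1]{wrightfield}).
\item[(D3)] Put $h_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. For every stratum there is an $\varepsilon>0$ such that each $Y$ in it without horizontal saddle connections satisfies $\sys(h_tY)^2\geq\varepsilon\area(Y)$ for arbitrarily large $t$ (a consequence of \cite[Thm.\ 6.3]{MW}).
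\end{enumerate}

We also use the standard fact that a subset of a stratum is relatively compact if the area is bounded above and $\sys$ is bounded away from zero on it. The surfaces in such a set have triangulations with edges of uniformly bounded length.

\begin{lemma}\label{lem:area}
If $\mu_X$ and $\mu_Y$ have the same support, then $\area(Y)\leq C\area(X)$, where $C$ depends only on the stratum of $Y$.
\end{lemma}

\begin{proof}
Rotate both surfaces so that there are no horizontal saddle connections, and take $t$ as in (D3). We have $\sys(h_tX)=\sys(h_tY)$. The open ball of radius $\sys(h_tX)/2$ about a zero of $h_tX$ is an embedded cone. Hence $\varepsilon\area(Y)\leq\sys(h_tX)^2\leq\frac4\pi\area(X)$.
\end{proof}

\subsection{Surfaces with one cylinder}\label{sec:onecyl}
Let $L=\Z^n$, with basis $e_1,\dots,e_n$, and put $c=e_1+\dots+e_n$. We refer to $1,\dots,n$ as \emph{letters}.

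\begin{definition}
A \emph{staircase} is a set $\{t_k:k\in\Z\}\subset L$ such that every step $t_{k+1}-t_k$ is one of the $e_i$, and every $e_i$ occurs as a step. It is \emph{cyclic} if there is an $n$-cycle $\tau$, called its \emph{order}, such that each step $e_i$ is followed by the step $e_{\tau(i)}$.
\end{definition}

A cyclic staircase is invariant under translation by $c$, and is determined up to translation by its order. Its image in $L/\Z c$ consists of $n$ affinely independent points.

Suppose that $X$ consists of a single horizontal cylinder of height $1$. Let $e_1,\dots,e_n$ be the classes of its horizontal saddle connections, which we call \emph{edges}, and let $u$ be the class of a saddle connection crossing the cylinder upwards. Then $n\geq3$ and $H_X=L\oplus\Z u$. We write
\[
\eta_X(e_i)=\ell_i,\qquad \eta_X(c)=\ell,\qquad \eta_X(u)=\theta+\sqrt{-1}.
\]
In the universal cover of the cylinder, the vertices on the bottom form a cyclic staircase $B$, and those on the top form $u+T$ for a cyclic staircase $T$. Let $\beta$ and $\tau$ be the orders of $B$ and $T$. Since no vertex has cone angle $2\pi$,
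\begin{equation}\label{eq:noregular}
\tau(i)\neq\beta(i)\quad\text{for every letter } i.
\end{equation}
Let $t_j\in T$ and $b_j\in B$ be initial points of a step $e_j$, and put $g_j=t_j-b_j$. The three points $g_j-e_j$, $g_j$ and $g_j+e_j$ lie in $T-B$. A saddle connection of height $m\geq1$ crosses $m-1$ edges, say $j_1,\dots,j_{m-1}$, and its class lies in
\begin{equation}\label{eq:levels}
mu+(T-B)+g_{j_1}+\dots+g_{j_{m-1}}.
\end{equation}

\begin{lemma}\label{lem:exists}
Every component $\cH$ of a stratum contains a surface $X$ as above with dense orbit and with $\ell_1,\dots,\ell_n,\theta$ linearly independent over $\Q$.
\end{lemma}

\begin{proof}
The component contains a surface with one horizontal cylinder (\cite{KZ}, \cite{zorich}), and its parameters $(\ell_1,\dots,\ell_n,\theta)\in\R_{>0}^n\times\R$ can be varied freely. They are the real parts of the period coordinates. By (D1), both conditions hold outside a countable union of hyperplanes.
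\end{proof}

\section{Two staircases are determined by their sum}\label{sec:stairs}

This section is purely combinatorial. Its result will be applied with $S=-B$.

\begin{theorem}\label{thm:stairs}
Let $T$ and $S$ be cyclic staircases, and let $T'$ and $S'$ be staircases with $T'+S'\subseteq T+S$. Then there is an $a\in L$ such that $(T'-a,\,S'+a)$ equals $(T,S)$ or $(S,T)$.
\end{theorem}

We keep these hypotheses throughout the section. For distinct letters $i$ and $j$, put $f_{ij}(x)=x_i-x_j$.

\begin{lemma}\label{lem:cyclic}
The staircases $T'$ and $S'$ are cyclic, and each $f_{ij}$ has the same maximum on $T'+S'$ as on $T+S$.
\end{lemma}

\begin{proof}
On a staircase the values of $f_{ij}$ form an interval of at least two integers, and on a cyclic staircase there are exactly two. So $f_{ij}$ takes three values on $T+S$. It must then take exactly two values on each of $T'$ and $S'$, and all three values on $T'+S'$.

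It follows that the steps $e_i$ and $e_j$ alternate along $T'$. Hence every letter occurs infinitely often in both directions, and between two consecutive occurrences of one letter each other letter occurs exactly once. Thus $T'$ is cyclic, and so is $S'$.
\end{proof}

Let $\tau,\sigma,\tau',\sigma'$ be the orders of $T,S,T',S'$. For a letter $i$, let $J_i$ consist of the letters $i,\sigma(i),\sigma^2(i),\dots$, up to but not including $\tau(i)$.

\begin{lemma}\label{lem:arcs}
For every $i$, one of $\tau'$ and $\sigma'$ sends $i$ to $\tau(i)$, and the other agrees with $\sigma$ on $J_i$.
\end{lemma}

\begin{proof}
Put $j=\tau(i)$. For a cyclic staircase $U$, let $U_{ij}\subset L/\Z c$ be the set of its points where $f_{ij}$ is maximal. This is the arc from the end of the step $e_i$ to the beginning of the next step $e_j$. In particular $T_{ij}$ is a point. By Lemma~\ref{lem:cyclic},
\[
T'_{ij}+S'_{ij}\subseteq T_{ij}+S_{ij},
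\]
and the right-hand side is affinely independent. A sum of two sets with at least two points each is not affinely independent, because of the relation $(x+y)+(x'+y')=(x+y')+(x'+y)$. So one of $T'_{ij}$ and $S'_{ij}$ is a point, and the other is contained in a translate of $S_{ij}$.

For a third letter $k$, the number
\[
\max_U f_{ik}+\max_U f_{kj}-\max_U f_{ij}
\]
is $1$ if $e_k$ is a step of the arc $U_{ij}$, and $0$ otherwise. Maxima are additive under sums of sets. Summing over $k$ and using Lemma~\ref{lem:cyclic}, we get $|T'_{ij}|+|S'_{ij}|=|T_{ij}|+|S_{ij}|$. The second of our two arcs is therefore a translate of all of $S_{ij}$. Representing each class modulo $c$ by its element with $x_i=0$ turns both arcs into increasing sequences in $L$, so they have the same steps in the same order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stairs}]
By Lemma~\ref{lem:arcs}, $\{\tau'(i),\sigma'(i)\}=\{\tau(i),\sigma(i)\}$ for every $i$. Call $i$ \emph{split} if $\tau(i)\neq\sigma(i)$, or equivalently if $|J_i|\geq2$. Colour a split letter red if $\tau'(i)=\tau(i)$, and blue otherwise. By Lemma~\ref{lem:arcs}, if $i$ is split then every split letter in $J_i$ has the colour of $i$.

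We claim that all split letters have the same colour. The intervals $J_i,J_{\tau(i)},J_{\tau^2(i)},\dots$ follow one another around the cycle $\sigma$. Hence every letter lies in the same number of the $n$ intervals, and this number is at least two if there is a split letter. Let $y$ be split, and let $x$ be the last split letter before $y$ in the order $\sigma$. There is an $i\neq y$ with $y\in J_i$. Then $i$ is split, so $x\in J_i$ as well. Thus $x$ and $y$ have the same colour, and the claim follows.

We conclude that $(\tau',\sigma')$ is $(\tau,\sigma)$ or $(\sigma,\tau)$. After exchanging $T$ and $S$ if necessary, $T'=T+a$ and $S'=S+b$ with $a,b\in L$. By Lemma~\ref{lem:cyclic} every $f_{ij}$ vanishes on $a+b$. So $a+b\in\Z c$ and $S'=S-a$.
\end{proof}

\section{Surfaces with proportional spectra come in linear families}\label{sec:families}

Fix a component $\cH$ of a stratum, a stratum $\cH'$ and a positive integer $d$. Let $\cP\subseteq\cH\times\cH'$ be a $\GL$-invariant set of pairs $(X,Y)$ with $\mu_Y=d\,\mu_X$, and let $\cZ$ be its closure. By Lemma~\ref{lem:area} and the equality $\sys(X)=\sys(Y)$, the projection $\cZ\to\cH$ is proper.

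A saddle connection may break in the limit, so the relation $\mu_Y=d\,\mu_X$ does not automatically extend to $\cZ$. The next theorem records what does extend.

\begin{theorem}\label{thm:families}
Let $(X,Y)\in\cZ$, and suppose that $\eta_X$ is injective.
\begin{enumerate}
\item There is a homomorphism $\pi\colon H_Y\to H_X$ with $\eta_Y=\eta_X\pi$. It maps the class of a saddle connection of $Y$ to a sum of classes of saddle connections of $X$ in the same direction.
\item If $(\eta,\xi)$ is sufficiently close to $(\eta_X,\eta_Y)$ and $(X(\eta),Y(\xi))\in\cZ$, then $\xi=\eta\pi$.
\item If $z\in\C^\times$ and $\eta_X^{-1}(\R z)$ has rank at most one, then $\mu_Y(z)=d\,\mu_X(z)$.
\item If the orbit of $X$ is dense in $\cH$, then $(X(\eta),Y(\eta\pi))\in\cZ$ for every injective $\eta$ sufficiently close to $\eta_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(X_k,Y_k)=(X(\eta_k),Y(\xi_k))$ be any sequence in $\cP$ with $(\eta_k,\xi_k)\to(\eta_X,\eta_Y)$.

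(1) Let $w$ be the class of a saddle connection of $Y$. For large $k$ it continues to $Y_k$, so $\xi_k(w)=\eta_k(v_k)$ for the class $v_k$ of some saddle connection of $X_k$. By Lemma~\ref{lem:limits}, every subsequence has a further subsequence on which $v_k$ is a constant $v$ of the stated form. Passing to the limit gives $\eta_X(v)=\eta_Y(w)$, and this determines $v$. Hence $v_k=v$ for all large $k$. As saddle connections generate $H_Y$, we can put $\pi=\eta_X^{-1}\eta_Y$.

(2) Applied to the edges of a triangulation of $Y$, the argument above gives $\xi_k=\eta_k\pi$ for large $k$. The sequence was arbitrary, so (2) holds for pairs in $\cP$. It extends to $\cZ$ because the equation is closed and the coordinate maps are open.

(3) Both sides vanish unless $z=\eta_X(v)$ for some $v\in H_X$. In that case, the saddle connections of $Y$ with holonomy $z$ continue to saddle connections of $Y_k$ with holonomy $\eta_k(v)$. Conversely, take saddle connections of $Y_k$ with holonomy $\eta_k(v)$, and write their class as $w=w_1+\dots+w_r$ according to Lemma~\ref{lem:limits}. The classes $\pi(w_j)$ lie in $\eta_X^{-1}(\R z)$ and are therefore proportional. So $\xi_k(w_1)$ is parallel to $\xi_k(w)$, and $r=1$. This shows that $\mu_{Y_k}(\eta_k(v))=\mu_Y(z)$ for large $k$. In the same way $\mu_{X_k}(\eta_k(v))=\mu_X(z)$, and (3) follows.

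(4) Let $N(X')$ be the cardinality of the fibre of $\cZ$ over $X'\in\cH$. It is constant along orbits. The fibre over $X$ is compact, and it is discrete by (2). Let $Y_1,\dots,Y_N$ now denote its points, and $\pi_1,\dots,\pi_N$ the associated homomorphisms. By properness and (2), for $\eta$ close to $\eta_X$ the fibre over $X(\eta)$ is contained in
\begin{equation}\label{eq:fibre}
\{Y_1(\eta\pi_1),\dots,Y_N(\eta\pi_N)\}.
\end{equation}
Thus the function $N$ has a local maximum at $X$. The same argument applies at every surface with injective holonomy. If $\eta$ is injective, the orbit of $X$ enters every neighbourhood of $X(\eta)$, so $N(X)\leq N(X(\eta))$. The fibre over $X(\eta)$ is then all of \eqref{eq:fibre}.
\end{proof}

\section{The partners of a generic one-cylinder surface are covers}\label{sec:covers}

We keep the set $\cZ$ of Section~\ref{sec:families} and the notation of \S\ref{sec:onecyl}.

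\begin{theorem}\label{thm:covers}
Let $X$ be as in Lemma~\ref{lem:exists}, and let $(X,Y)\in\cZ$. Then $Y$ is an admissible cover of degree $d$ of $X$ or of $-X$.
\end{theorem}

Fix such a pair for the rest of the section. Already the real part of $\eta_X$ is injective, so Theorem~\ref{thm:families} applies. By the \emph{label} of a saddle connection or closed curve of $Y$ we mean the image of its class under $\pi$. Two non-horizontal vectors in $\eta_X(H_X)$ have integer heights, so if they are parallel their ratio is rational. Hence Theorem~\ref{thm:families}(3) gives
\begin{equation}\label{eq:nonhorizontal}
\mu_Y(z)=d\,\mu_X(z)\quad\text{for all } z\in\C\setminus\R.
\end{equation}

\begin{lemma}\label{lem:periodic}
The surface $Y$ is a union of horizontal cylinders $C$ of integer height, and the core curve of $C$ has label $m_Cc$ for a positive integer $m_C$. The label of each horizontal saddle connection of $Y$ is a non-empty sum of $e_i$'s, and each $e_i$ is the label of at least $d$ of them.
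\end{lemma}

\begin{proof}
All relative periods of $Y$ have integer imaginary part. Integration of $\operatorname{Im}\omega_Y$ therefore gives a map $Y\to\R/\Z$ that sends $\Sigma_Y$ to $0$. Its fibres are compact, so $Y$ is a union of horizontal cylinders of integer height.

Let $v$ be the label of the core curve of $C$, and $w$ the label of a saddle connection that crosses $C$. Then $w+kv$ is the label of a saddle connection of the same height for every $k\in\Z$. By \eqref{eq:nonhorizontal} and \eqref{eq:levels}, these labels lie in finitely many cosets of $\Z c$. As $c$ is primitive, $v\in\Z c$.

The form of the horizontal labels follows from Theorem~\ref{thm:families}(1). Finally, let $(X(\eta_k),Y(\eta_k\pi))\in\cP$ converge to $(X,Y)$. Then $Y(\eta_k\pi)$ has at least $d$ saddle connections with holonomy $\eta_k(e_i)$. They cannot break in the limit, because $e_i$ is not a sum of two or more horizontal labels. By Lemma~\ref{lem:limits} they are continuations of distinct saddle connections of $Y$.
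\end{proof}

To exclude further horizontal saddle connections we tilt the edges of $X$. The choice of the letter $p$ below is akin to the choice of permutations with irreducible restriction in \cite{KZ}.

\begin{lemma}\label{lem:tilt}
There are $\eta$ arbitrarily close to $\eta_X$, and with the same real part, such that $\eta^{-1}(\R)=\Z c$ and $X(\eta)$ has at most two horizontal saddle connections, each of length $\ell$.
\end{lemma}

\begin{proof}
Call an integer $b$ with $1\leq b\leq n-2$ a \emph{break} of the letter $p$ if
\[
\{\tau(p),\dots,\tau^b(p)\}=\{\beta(p),\dots,\beta^b(p)\}.
\]
We first show that some letter has no break. Suppose otherwise. Choose $p$ with a break $b$ that is minimal among the breaks of all letters, and let $I$ be the set above. The letter $q=\tau(p)$ has a break $b'\geq b$, with set $I'$. From the order $\tau$ we see that $I\setminus\{q\}\subseteq I'$. By \eqref{eq:noregular} we have $q\neq\beta(p)$, so $\beta^{-1}(q)\in I\setminus\{q\}$. But $\beta^{-1}(q)=\beta^{n-1}(q)$ is not in $I'$, a contradiction.

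Let $p$ have no break. Choose small real numbers $y_1,\dots,y_n$ with sum zero such that $y_p>0$, such that $y_i<0$ for $i\neq p$, and such that $1,y_1,\dots,y_{n-1}$ are linearly independent over $\Q$. Put $\eta(e_i)=\ell_i+y_i\sqrt{-1}$ and $\eta(u)=\eta_X(u)$. Then $\eta^{-1}(\R)=\Z c$. By Lemma~\ref{lem:primitive}, each horizontal saddle connection of $X(\eta)$ has class $c$, and hence length $\ell$.

Such a saddle connection stays close to the edges, and runs alongside a sequence $i_1,i_2,\dots$ of them, which determines it. After $k$ edges, its height above the vertex reached is
\[
\delta_k=-(y_{i_1}+\dots+y_{i_k}).
\]
If $\delta_k>0$ it is just above the bottom of the cylinder, and $i_{k+1}=\beta(i_k)$. If $\delta_k<0$ it is just below the top, and $i_{k+1}=\tau(i_k)$. Since the total length is $\ell$ and the $\ell_i$ are independent, every letter occurs exactly once. So $\delta_k$ is positive before $p$ occurs, and negative from then on for $k<n$. Suppose that $b$ letters come after $p$. They are $\tau(p),\dots,\tau^b(p)$. The letters before $p$ are its $n-1-b$ predecessors under $\beta$, so the letters after $p$ also form the set $\{\beta(p),\dots,\beta^b(p)\}$. As $p$ has no break, $b=0$ or $b=n-1$.
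\end{proof}

\begin{lemma}\label{lem:edges}
We have $\sum_Cm_C=d$. Every horizontal saddle connection of $Y$ has one of the labels $e_1,\dots,e_n$, and every horizontal cylinder of $Y$ has height $1$.
\end{lemma}

\begin{proof}
Put $m=\sum_Cm_C$, and let $r$ be the number of horizontal saddle connections of $Y$ with label $c$. Each horizontal saddle connection lies on the top of exactly one cylinder, so their labels add up to $mc$. By Lemma~\ref{lem:periodic},
\[
m\geq d+r.
\]

Take $\eta$ as in Lemma~\ref{lem:tilt}. It is injective, so $(X(\eta),Y(\eta\pi))\in\cZ$ by Theorem~\ref{thm:families}(4). Apply Theorem~\ref{thm:families}(3) to this pair. It shows that $Y(\eta\pi)$ has at most $2d$ horizontal saddle connections, all of length $\ell$.

In $Y(\eta\pi)$ each cylinder $C$ has become an annulus with polygonal boundary and horizontal core curve. Consider in it the horizontal circle through a lowest vertex of the top, and the one through a highest vertex of the bottom. Each has length $m_C\ell$, and so consists of $m_C$ saddle connections. This gives a list of $2m$ horizontal saddle connections. One that passes through the interior of an annulus appears only once in the list. Any other one is a side of the polygonal boundaries, hence has label $c$, and appears at most twice. Therefore
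\[
2d\geq2m-r\geq2d+r.
\]
So $r=0$ and $m=d$. The $nd$ saddle connections provided by Lemma~\ref{lem:periodic} already have total label $dc$, so there are no others.

Each boundary of $C$ now has $m_Cn$ vertices. Count the saddle connections of height $1$ whose holonomy has real part in $[0,x]$. On $X$ there are $n^2x/\ell+O(1)$. On $Y$ each cylinder $C$ of height $1$ contains $(m_Cn)^2x/(m_C\ell)+O(1)$ of them, and there are no others. By \eqref{eq:nonhorizontal}, the sum of $m_C$ over the cylinders of height $1$ equals $d$. So these are all the cylinders.
\end{proof}

By Lemma~\ref{lem:edges}, the labels of the vertices in the universal cover of a cylinder $C$, measured from a bottom vertex, form a staircase $B'$ on the bottom and $u+T'$ on the top, with $T'$ a staircase. By \eqref{eq:nonhorizontal} and \eqref{eq:levels}, $T'-B'\subseteq T-B$. Theorem~\ref{thm:stairs} shows that $(T',B')$ is a translate of $(T,B)$ or of $(-B,-T)$. We call $C$ \emph{positive} in the first case and \emph{negative} in the second. A positive cylinder is an $m_C$-fold cover of the cylinder of $X$, and a negative one is an $m_C$-fold cover of the cylinder of $-X$. In both cases the covering respects the edges and their letters.

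\begin{lemma}\label{lem:signs}
Either all horizontal cylinders of $Y$ are positive, or all are negative.
\end{lemma}

\begin{proof}
If $\beta=\tau^{-1}$, then $(-B,-T)$ is a translate of $(T,B)$ and there is nothing to prove. Assume that $\beta\neq\tau^{-1}$ and that the lemma fails. As $Y$ is connected, some horizontal saddle connection, with label $e_i$ say, separates a positive cylinder from a negative one. Replacing $(T,B)$ by $(-B,-T)$ changes neither $T-B$ nor the $g_j$ modulo $c$, so we may assume that the positive cylinder lies below.

Let $t$ and $t+e_i$ be the ends of a step of $T$. Lay out the universal covers of the two cylinders on either side of this step. The half-turn about its midpoint exchanges them and preserves their vertices. Hence for every $b\in B$, the surface $Y$ has a saddle connection through this midpoint with label $2u+(t-b)+(t+e_i-b)$. By \eqref{eq:nonhorizontal} and \eqref{eq:levels} there are $x\in T-B$ and a letter $j$, depending on $b$, with
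\begin{equation}\label{eq:leveltwo}
(t-b)+(t+e_i-b)=x+g_j.
\end{equation}

List the letters other than $i$ in the order $\tau$ and in the order $\beta$, starting after $i$. The lists are not reverses of each other, so some letter $k$ precedes some letter $l$ in both. Let $f\colon L\to\R$ be linear with $f(e_k)=-1$, $f(e_l)=1$, and $f=0$ on the other basis vectors. Then $f$ is maximal on $T$ at the ends of the step $e_i$, and it is not minimal on $B$ at the ends of the step $e_i$. Decrease $f(e_{\tau(i)})$ slightly, increase $f(e_{\tau^{-1}(i)})$ by the same amount, and then perturb $f$ generically subject to $f(c)=f(e_i)=0$. Now, modulo $c$, the maximum of $f$ on $T$ is attained exactly at $t$ and $t+e_i$, and the minimum on $B$ is attained at a single point $b$.

Thus $f$ is maximal at exactly two points of $T-B$ modulo $c$, namely $t-b$ and $t+e_i-b$. By \eqref{eq:leveltwo} for this $b$, it is maximal at $g_j$. Since $g_j\pm e_j\in T-B$, it is maximal at these two points as well. This gives three distinct points modulo $c$, a contradiction.
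\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
By Lemma~\ref{lem:signs}, the coverings of the cylinders all have the same target, which is the cylinder of $X$ or that of $-X$. They agree along the horizontal saddle connections, because they respect letters. So they glue to a map $Y\to\pm X$ that pulls the form back to $\omega_Y$, and under which $\Sigma_Y$ is the preimage of $\Sigma_X$. Its degree is $\sum_Cm_C=d$.
\end{proof}

\section{Lengths determine holonomies, and holonomies determine the surface}\label{sec:final}

Before proving the main theorems we recover the directions of the saddle connections from their lengths.

\begin{proposition}\label{prop:lengths}
Under the hypotheses of Theorem~\ref{thmB}, there is an $R\in\mathrm{O}(2)$ with $\mu_{R^{-1}Y}=d\,\mu_X$.
\end{proposition}

\begin{proof}
Let $z=(z_1,\dots,z_m)$ be the periods of a basis of $H_X$. By hypothesis $\overline{\Q}[z,\bar z]\subset\C$ is a polynomial ring in $2m$ variables. Let $K$ be its field of fractions. We identify a class $v\in H_X$ with its holonomy, which is a linear form in $z$ with integer coefficients. Then $\bar v$ is the same form in $\bar z$, and $|v|^2=v\bar v$ determines $v$ up to sign. So each saddle connection $s$ of $Y$ determines, up to sign, a class $v(s)\in H_X$ of the same length. It is primitive by Lemma~\ref{lem:primitive}.

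Let $E\subset\C$ be the $\overline{\Q}$-vector space spanned by the numbers $\eta_Y(w)\overline{\eta_Y(w')}$ with $w,w'\in H_Y$. It is finite-dimensional. It contains the areas of all triangles bounded by saddle connections of $Y$, and all inner products of periods of $Y$.

After a rotation, $Y$ has no horizontal saddle connection. By (D3) there are $t_k\to\infty$ for which $h_{t_k}Y$ stays in a compact set. Triangulate these surfaces with edges of bounded length, and pull back to triangulations $\mathcal{T}_k$ of $Y$. A fixed saddle connection becomes arbitrarily long under $h_t$, so it is an edge of only finitely many $\mathcal{T}_k$. Hence the length of a shortest edge of $\mathcal{T}_k$ tends to infinity.

\medskip\noindent
\textbf{Step 1.} \emph{For large $k$, the classes $v_1,v_2,v_3$ attached to the sides of any triangle of $\mathcal{T}_k$ satisfy $v_1=\pm v_2\pm v_3$.}

The triangle has long sides and area at most $\area(Y)$, so it is not equilateral. We may therefore assume that $v_2\neq\pm v_3$, and then $v_2$ and $v_3$ are linearly independent. Put $Q_j=v_j\bar v_j$ and $P=Q_2+Q_3-Q_1$. By Heron's formula, sixteen times the square of the area equals
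\[
F=4Q_2Q_3-P^2.
\]
Square roots of distinct classes in $K^\times/K^{\times2}$ are linearly independent, and $\sqrt F\in E$. So $F=DW^2$, where $W$ is a polynomial and $D$ belongs to a fixed finite list of squarefree polynomials. The polynomial $F$ has bidegree $(2,2)$ and is symmetric in $z$ and $\bar z$. Hence $D$ has bidegree $(a,a)$ with $a\in\{0,1,2\}$.

On the hyperplane $v_1=0$ we have $F=-(Q_2-Q_3)^2$. This is not identically zero there, because $v_2$ and $v_3$ are independent. So the restriction of $D$ to the hyperplane is a non-zero square, which rules out $a=1$.

Suppose that $a=2$, and regard $D$ as a quadratic form in $\bar z$ with coefficients in $\overline{\Q}[z]$. As $D$ is squarefree, one of its $2\times2$ minors is non-zero. The form has rank at most one where $v_1=0$, so $v_1$ divides this minor. This leaves finitely many possibilities for the primitive class $v_1$, which is impossible for large $k$.

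Thus $a=0$, and after rescaling $W$ we have $F=-W^2$. Then
\[
(P+W)(P-W)=4v_2v_3\bar v_2\bar v_3,
\]
where both factors on the left have bidegree $(1,1)$. By unique factorisation there is a $\kappa\in\overline{\Q}{}^\times$ with
\[
Q_1=(1-\kappa)Q_2+(1-\kappa^{-1})Q_3
\quad\text{or}\quad
Q_1=Q_2+Q_3-\kappa v_2\bar v_3-\kappa^{-1}v_3\bar v_2.
\]
As a bilinear form in $z$ and $\bar z$, the polynomial $Q_1$ is symmetric of rank one. The first expression has rank zero or two. The second is symmetric only if $\kappa=\pm1$, and then it equals $|v_2\mp v_3|^2$. This completes Step~1.

\medskip
By Step~1, for large $k$ and every triangle $\Delta$ of $\mathcal{T}_k$ there is an $R_\Delta\in\mathrm{O}(2)$ such that each side $s$ of $\Delta$ has holonomy $\pm R_\Delta v(s)$.

\medskip\noindent
\textbf{Step 2.} \emph{For large $k$, adjacent triangles $\Delta$ and $\Delta'$ of $\mathcal{T}_k$ satisfy $R_{\Delta'}=\pm R_\Delta$.}

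Let $v_0$ be the class attached to the common side. The map $R_\Delta^{-1}R_{\Delta'}$ fixes $v_0$ up to sign. If it is not $\pm1$, it is $x\mapsto\pm v_0\bar x/\bar v_0$. In that case take one further side of each triangle, with classes $v$ and $v'$. Neither is proportional to $v_0$. Up to sign, twice the inner product of these two sides is
\[
\frac{vv'\bar v_0}{v_0}+\frac{\bar v\bar v'v_0}{\bar v_0},
\]
which has a pole along $v_0=0$. But this function lies in the finite-dimensional space $E\cap K$, whose elements have a common denominator. Again this leaves finitely many possibilities for $v_0$, and Step~2 follows.

\medskip
Fix a large $k$. As $Y$ is connected, all $R_\Delta$ are equal to $\pm R$ for a single $R$. The edges of $\mathcal{T}_k$ generate $H_Y$, so every period of $R^{-1}Y$ is a period of $X$. The only periods of $X$ with absolute value $|v|$ are $\pm v$. Therefore $2\mu_{R^{-1}Y}(v)=\lambda_Y(|v|)=d\,\lambda_X(|v|)=2d\,\mu_X(v)$ for every non-zero $v\in H_X$, and both spectra vanish elsewhere.
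\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
There are finitely many strata $\cH'$ of genus at most $\gamma$. A surface in one of them has at most $4\gamma-4$ saddle connections in any direction, so $d\leq4\gamma-4$. We may thus fix $\cH'$ and $d$.

Let $\cP$ be the set of pairs $(X,Y)\in\cH\times\cH'$ with $\mu_Y=d\,\mu_X$ for which $Y$ is not an admissible cover of degree $d$ of $X$ or $-X$. It is invariant under $\GL$. Let $\cZ$ be its closure, and let $\cE$ be the image of $\cZ$ in $\cH$. The projection is proper, so $\cE$ is closed and invariant. By (D1) it suffices to show that $\cE\neq\cH$.

Let $X$ be as in Lemma~\ref{lem:exists}, and suppose that $(X,Y)\in\cZ$ for some $Y$. Theorem~\ref{thm:covers} gives an admissible covering $f\colon Y\to\pm X$ of degree $d$. As $\eta_X$ is injective, $\pi=\pm f_*$. Lift a triangulation of $X$ to $Y$. We then see that $Y(\eta\pi)$ is an admissible cover of degree $d$ of $\pm X(\eta)$ for all $\eta$ close to $\eta_X$. By Theorem~\ref{thm:families}(2), a neighbourhood of $(X,Y)$ contains no point of $\cP$. This contradicts $(X,Y)\in\cZ$, so $X\notin\cE$.

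Finally, a surface with dense orbit lies outside $\cE$ for every $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The period coordinates of $X$ satisfy no non-trivial linear equation with algebraic coefficients. By (D1) and (D2), the orbit of $X$ is dense. Take $R$ as in Proposition~\ref{prop:lengths}. By Theorem~\ref{thmA}, $R^{-1}Y$ is an admissible cover of degree $d$ of $\pm X$. So $Y$ is such a cover of $\pm RX$.
\end{proof}

We close with an example showing that an exceptional set is needed, and that the holonomy spectrum of a special surface need not even determine its genus.

\begin{remark}\label{rem:example}
Let $X\in\cH(1,1)$ have dense orbit and injective holonomy. The hyperelliptic involution gives $-X\cong X$. By Theorem~\ref{thmA}, the surfaces with holonomy spectrum $2\mu_X$ are exactly those obtained from the $31$ connected double covers of $X\setminus\Sigma_X$. Sixteen of these covers are branched over both zeros and have genus four. The other fifteen are unram'ified and lie in $\cH(1,1,1,1)$, in genus three. Their groups of absolute periods are the fifteen subgroups of index two in that of $X$, so no two of them are isomorphic, even up to sign.
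\end{remark}

\end{document}
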